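\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tD}{\widetilde{\Delta}}

\title{Surfaces of general type with $p_g=0$ and $K^2=7$\\ without involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct four minimal surfaces of general type with $p_g=0$ and $K^2=7$ whose automorphism groups have order three. To our knowledge, they are the first surfaces with these invariants which are not double covers. Each of them is infinitesimally rigid, so they give four new connected components of the Gieseker moduli space. One of them is the only complex surface in its homotopy type. The other three are Galois conjugate, and two of these are diffeomorphic but not deformation equivalent.
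\end{abstract}

\section{Introduction}

A minimal surface of general type with $p_g=0$ satisfies $1\le K^2\le 9$. For most values of $K^2$ many examples are known (cf.~\cite{BCP}), and covers of singular Godeaux surfaces have recently provided new ones with $K^2=5,6$ and $8$ (cf.~\cite{BR} and \cite{Sz}). Examples with $K^2=7$ remain scarce. The list in \cite[Section~1]{CSZ} consists of
\begin{itemize}
\item the $4$-dimensional family of Inoue \cite{In};
\item the $3$-dimensional family of Chen \cite{Ch1};
\item the $2$-dimensional family of Chen and Shin \cite{CS1}, which contains a surface of Rito \cite{Ri};
\item the surfaces of Calabri and Stagnaro.
\end{itemize}

As far as we know, every one of these surfaces has an involution, and the work on their classification starts from this hypothesis. Chen \cite{Ch2} showed that there are three numerical types of $\ZZ_2^2$-actions and classified two of them. He also proved that every involution is central in the automorphism group \cite{Ch3}. The possible quotients by a single involution were listed in \cite{LS}, and the list was shortened in \cite{CSZ}, \cite{CS2} and \cite{CCSZ}. It is natural to ask whether the study of involutions can reach all surfaces with $p_g=0$ and $K^2=7$, at least up to deformation. We show that it cannot.

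\begin{thm}\label{thm:main}
There are four pairwise non-isomorphic smooth minimal surfaces of general type with $p_g=0$ and $K^2=7$ whose canonical divisor is ample and whose automorphism group is isomorphic to $\ZZ_3$. They are the following.
\begin{enumerate}[\upshape (a)]
\item A surface $S_0=X/G$, where $X$ is a smooth ample divisor in the product of an abelian surface and a curve of genus $4$, and $G\cong\mathfrak A_4\times\ZZ_3$ acts freely on $X$.
\item Three surfaces $S_\lambda=V_\lambda/\Gamma$, indexed by the roots of $\lambda^3-6\lambda+6=0$. Here $V_\lambda$ is a cyclic triple cover of a product of two elliptic curves blown up at three points, and $\Gamma\cong\ZZ_3^2$ acts freely on $V_\lambda$.
\end{enumerate}
\end{thm}

In particular, none of these surfaces admits a rational map of degree $2$ onto a surface. The bicanonical map of a minimal surface of general type with $p_g=0$ and $K^2=7$ has degree at most $2$ by \cite{MP}, so their bicanonical maps are birational.

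Let $\mathcal M^{\mathrm{can}}_{1,7}$ be the Gieseker moduli space of canonical models with $\chi(\O)=1$ and $K^2=7$.

\begin{thm}\label{thm:moduli}
\begin{enumerate}[\upshape (a)]
\item Each surface $S$ in Theorem~\ref{thm:main} satisfies $H^1(S,\Theta_S)=0$. Hence these surfaces are four isolated points of $\mathcal M^{\mathrm{can}}_{1,7}$, and none of them is deformation equivalent to a surface with an involution.
\item Any compact complex surface homotopy equivalent to $S_0$ is isomorphic to $S_0$.
\item An automorphism $\tau$ of the field $\CC$ takes $S_\lambda$ to $S_{\tau(\lambda)}$. The two surfaces $S_\lambda$ with $\lambda\notin\mathbb R$ are orientedly diffeomorphic, but they are not deformation equivalent.
\end{enumerate}
\end{thm}

We explain the two constructions. In Section~2 we start from a pencil of curves on an abelian surface which is invariant under $G$. The group has fixed points, and we remove them by a cyclic base change of degree three. The singular members of the pencil avoid the branch points, ultimately because $2$ is not the norm of an Eisenstein integer. In Section~3 the branch curve has three ordinary sextuple points, and we give its equation. The automorphism groups are computed in Section~4, and Theorem~\ref{thm:moduli} is proved in Section~5. No computer calculation is needed.

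Several ideas come from earlier work. The surface $S_0$ is an Inoue type manifold in the sense of Bauer and Catanese \cite{BC}, and our proof of Theorem~\ref{thm:moduli}~(b) follows their strategy for Inoue surfaces. Rito \cite{Ri} obtained surfaces with $K^2=7$ from double covers of abelian surfaces with singular branch curves, and Section~3 uses triple covers in a similar way. For $K^2=6$, the passage from order two to order three was made by Kulikov \cite{Ku}.

We do not obtain a classification of the surfaces without involutions. We also do not know whether a surface with $p_g=0$ and $K^2=7$ can have trivial automorphism group.

\paragraph{Notation and conventions}
We work over $\CC$. We set $\omega=e^{2\pi i/3}$ and $\oo=\ZZ[\omega]$. The alternating group of order $12$ is denoted by $\mathfrak A_4$. We write $\equiv$ for linear equivalence, $\sim$ for numerical equivalence and $\Theta$ for the tangent sheaf. For the classification of surfaces and for cyclic covers we refer to \cite{BHPV} and \cite{Pa}.

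\section{A divisor in the product of an abelian surface and a curve}

\subsection{The group and the pencil}

Let $p=(1-\omega)/3$. Then $p\oo/\oo\cong\ZZ_3$, and $\omega$ acts trivially on this quotient. Set
\[
\Lambda=\{(x,y)\in p\oo\times p\oo \mid x-y\in\oo\},\qquad A=\CC^2/\Lambda .
\]
Let $E_1,E_2\subset A$ be the images of $\CC\times 0$ and $0\times\CC$. They are isomorphic to $\CC/\oo$, and $E_1E_2=3$. The coordinates $x$ and $y$ identify $A/E_2$ and $A/E_1$ with $\CC/p\oo$. Define automorphisms of $A$ by
\[
g(x,y)=(\omega x,\ y-\tfrac13),\qquad k(x,y)=(x+\tfrac13,\ \omega y).
\]
They have order three. They commute, because $kg(x,y)-gk(x,y)=(p,p)\in\Lambda$. Let $T\cong\ZZ_2^2$ be the group of translations by the $2$-torsion points of $E_1$. We set
\[
G=(T\rtimes\langle g\rangle)\times\langle k\rangle\cong\mathfrak A_4\times\ZZ_3,\qquad H=G/\langle k\rangle\cong\mathfrak A_4,\qquad h=gk .
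\]
The linear part of $h$ is the scalar $\omega$.

\begin{lem}\label{lem:stab}
The stabilizer in $G$ of a point of $A$ is trivial or conjugate to $\langle h\rangle$ or $\langle gk^{-1}\rangle$.
\end{lem}
\begin{proof}
Consider a nontrivial element $tg^ik^j$, with $t\in T$ and $i,j\in\ZZ_3$. If $i=0$, it acts on $A/E_2$ by a nonzero translation. If $i\ne0$ and $j=0$, it acts on $A/E_1$ by a nonzero translation. So a stabilizer embeds in $G/T=\langle g\rangle\times\langle k\rangle$ and meets both factors trivially. Finally, $tg^ik^j$ is conjugate to $g^ik^j$ when $i\neq 0$.
\end{proof}

The quotient $\pi\colon A\to B=A/\langle k\rangle$ is \'etale, $B$ is a bielliptic surface, and $H$ acts on $B$. The subgroup $T$ acts freely on $B$. The coordinate $x$ induces a smooth fibration $B\to E_0:=\CC/\frac13\oo$. Let $\Psi$ be a fiber and let $\Phi=\pi(E_1)$. Then
\[
\pi^*\Phi=E_1,\qquad \pi^*\Psi\sim3E_2,\qquad \Phi^2=\Psi^2=0,\qquad \Phi\Psi=3 .
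\]
The lattice $\Num(B)$ is even and unimodular of rank two. The class $\Phi$ is primitive, because $E_1$ meets the elliptic curve $\{x=y\}$ once. Hence $\Num(B)=\ZZ\Phi\oplus\ZZ\frac13\Psi$ (cf.~\cite{Se}).

\begin{lem}\label{lem:bundle}
There are exactly three $H$-invariant line bundles on $B$ in the numerical class $\Phi+\frac23\Psi$. They are permuted cyclically by the translation by $(p,0)$, which commutes with $G$.
\end{lem}
\begin{proof}
The group $\pi_1(B)$ is generated by $\Lambda$ and $k$. Its commutator subgroup is $0\times\oo$, which is the kernel of $\pi_1(B)\to\pi_1(E_0)$. So the group of numerically trivial line bundles on $B$ is $\Pic^0(E_0)$.

Translations by $E_1$ commute with $k$ and therefore act on $B$. For a line bundle $N$ in the given class, consider the homomorphism
\[
E_1\to\Pic^0(E_0),\qquad e\mapsto t_e^*N\otimes N^{-1}.
\]
Since $\pi^*N\cdot E_1=6$, its composition with the pullback $\Pic^0(E_0)\to\Pic^0(E_1)$ has kernel $E_1[6]$. This pullback has degree $9$. So our homomorphism is surjective, and its kernel is a subgroup of order $4$ of $E_1[6]$, namely $T$.

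Thus the line bundles in the class are all $T$-invariant, and they form a torsor under $E_1/T$. The element $g$ acts on this torsor with linear part of order three. So it has three fixed points, and they differ by multiples of $(p,0)$.
\end{proof}

We fix one of these line bundles $N$. It is ample, $N^2=4$ and $h^0(B,N)=2$. Thus $\mathbf P=|N|$ is a pencil of curves of arithmetic genus $3$, on which $H$ acts.

\begin{lem}\label{lem:pencil}
\begin{enumerate}[\upshape (a)]
\item Every member of $\mathbf P$ is reduced and irreducible, and has geometric genus at least $2$.
\item The group $H$ acts faithfully on $\mathbf P$.
\item A member which is invariant under a nontrivial element of $T$ is smooth.
\end{enumerate}
\end{lem}
\begin{proof}
Let $D\in\mathbf P$. Since $\Phi$ and $\Psi$ are nef, the components of $D$, repeated according to multiplicity, have classes $a_i\Phi+\frac{b_i}3\Psi$ with integers $a_i,b_i\ge0$. Here $\sum a_i=1$ and $\sum b_i=2$. A component with $a_i=0$ would be a fiber of $B\to E_0$ and would have $b_i=3$. So $D$ is reduced and irreducible.

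There are no rational curves on $B$. Assume that $D$ has geometric genus $1$. Then the components of $\pi^*D$ are translates of elliptic curves in $A$. Since $(\pi^*D)^2=12\ne0$, there are three components, and $k$ permutes them. Each of them has intersection number $6/3=2$ with $E_1$, so it maps to $A/E_1=\CC/p\oo$ with degree $2$. On the other hand, the intersection of $\Lambda$ with a complex line is an $\oo$-module. So this degree is the index of an $\oo$-submodule of $p\oo$. But $\oo$ has no ideal of index $2$. This proves (a).

If the action of $H$ is not faithful, then $T$ acts trivially on $\mathbf P$. A member of $\mathbf P$ then descends to a curve of self-intersection $1$ on the smooth surface $B/T$. Since $K_{B/T}\sim0$, this contradicts the adjunction formula. This proves (b).

By (a), a member has at most one singular point. Since $T$ acts freely on $B$, (c) follows.
\end{proof}

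Set $L=\pi^*N$, so that $L^2=12$ and $LE_2=3$. For $\tau\in\mathbf P$ let $D_\tau\in|L|$ be the pullback of the corresponding member. Each $D_\tau$ is $k$-invariant. The elements $g$ and $h$ induce the same automorphism of order three of $\mathbf P$. Let $u$ and $v$ be its fixed points.

\begin{lem}\label{lem:fixed}
The pencil $\{D_\tau\}$ has twelve simple base points. After possibly exchanging $u$ and $v$, the curve $D_u$ contains all the fixed points of $h$, and $D_v$ contains none of them.
\end{lem}
\begin{proof}
The base scheme is $G$-invariant and has length $12$. By Lemma~\ref{lem:stab}, every $G$-orbit has at least $12$ points. So the base points are simple. At a base point, the tangent directions correspond bijectively to the members of the pencil. Since $h$ has scalar linear part and acts nontrivially on $\mathbf P$, it fixes no base point. Therefore each fixed point of $h$ lies on exactly one member, which is $D_u$ or $D_v$.

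The nine fixed points of $h$ lie on three translates of $E_2$, and $k$ permutes these curves cyclically. So it suffices to show that the three fixed points $a_1,a_2,a_3$ on one such curve $E_2'$ lie on the same member. Otherwise we may assume that $a_1,a_2\in D_u$ and $a_3\in D_v$. The restrictions of $D_u$ and $D_v$ to $E_2'$ are then $h$-invariant effective divisors of degree $3$. Up to exchanging $a_1$ and $a_2$, they must be $2a_1+a_2$ and $3a_3$. Hence $2a_1+a_2\equiv3a_3\equiv3a_1$, which is impossible.
\end{proof}

\subsection{The surface $S_0$}

The group $H$ has three special orbits on $\mathbf P$. They are the orbits of $u$ and of $v$, and the six fixed points of the involutions in $T$. In suitable coordinates these six points are the zeros of $\tau_0\tau_1(\tau_0^4-\tau_1^4)$, a form which is invariant under the preimage of $H$ in $\mathrm{SL}_2(\CC)$. Consider
\[
C=\{\zeta^3=\tau_0\tau_1(\tau_0^4-\tau_1^4)\}\subset\PP(1,1,2),\qquad \gamma\colon C\to\mathbf P,\qquad \theta=\gamma^*\O(1).
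\]
The curve $C$ is a canonical curve of genus $4$ on a quadric cone, so $|\theta|$ is its only pencil of degree $3$.

We lift the action of $H$ to $C$ by keeping $\zeta$ fixed. This action commutes with the deck group of $\gamma$. The image of $g$ is represented by a matrix with eigenvalues $\omega$ and $\omega^2$, so its lift acts on $\gamma^{-1}(u)$ and on $\gamma^{-1}(v)$ as two different deck transformations. Hence the image of $g$ has a lift $g_u$ which fixes $\gamma^{-1}(u)$ pointwise, and a different lift $g_v$ which fixes $\gamma^{-1}(v)$ pointwise. We let $G$ act on $C$ by the above action of $T$ and by
\[
g\mapsto g_u,\qquad k\mapsto g_u^{-1}g_v,\qquad\text{so that}\quad h\mapsto g_v .
\]
This action is faithful and $\gamma$ is equivariant. Up to conjugation, the nontrivial stabilizers on $C$ are
\begin{equation}\label{eq:stabC}
\langle g\rangle\ \text{over } u,\qquad \langle h\rangle\ \text{over } v,\qquad \langle t,k\rangle\cong\ZZ_6\ \ (1\ne t\in T)\ \text{over the branch points of }\gamma .
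\end{equation}
Let $G$ act diagonally on $A\times C$. The divisor
\[
X=\{(a,c)\in A\times C\mid a\in D_{\gamma(c)}\}\in|L\boxtimes\theta|
\]
is ample and $G$-invariant. We define $S_0=X/G$. By Lemma~\ref{lem:bundle}, its isomorphism class does not depend on the choice of $N$.

\begin{prop}\label{prop:S0}
The divisor $X$ is smooth and $G$ acts freely on it. The surface $S_0$ has $p_g=q=0$, $K^2=7$ and ample canonical divisor.
\end{prop}
\begin{proof}
A point $(a,c)$ can be singular on $X$ only if $a$ is a singular point of $D_{\gamma(c)}$. In this case $a$ is not a base point by Lemma~\ref{lem:fixed}, and $\gamma$ is unramified at $c$ by Lemma~\ref{lem:pencil}~(c). So the equation of $X$ has nonzero derivative along $C$ at $(a,c)$. Thus $X$ is smooth.

By Lemma~\ref{lem:stab} and \eqref{eq:stabC}, a nontrivial element with fixed points on both $A$ and $C$ is conjugate to $h^{\pm1}$. The fixed points of $h$ on $C$ lie over $v$, while its fixed points on $A$ are not on $D_v$. So $G$ acts freely on $X$.

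The divisor $K_X$ is the restriction of $L\boxtimes(\theta+K_C)$, so it is ample. Since $\deg\theta=3$ and $\deg(\theta+K_C)=9$, we have
\[
K_X^2=L^2\cdot(2\cdot9+3)=252,\qquad \chi(\O_X)=\chi(L)\chi(\theta+K_C)-\chi(K_{A\times C})=36 .
\]
Dividing by $|G|=36$ gives $K_{S_0}^2=7$ and $\chi(\O_{S_0})=1$. By the Lefschetz theorem, $H^1(X,\CC)=H^1(A,\CC)\oplus H^1(C,\CC)$. Neither summand has nonzero invariants. Hence $q(S_0)=0$ and $p_g(S_0)=0$.
\end{proof}

The Lefschetz theorem also gives $\pi_1(X)=\Lambda\times\pi_1(C)$. So the fibration $S_0\to C/G\cong\PP^1$, whose multiple fibers have multiplicities $3,3,6$, induces an exact sequence
\begin{equation}\label{eq:pi1}
1\to\Lambda\to\pi_1(S_0)\to\mathbb T(3,3,6)\to1,
\end{equation}
where $\mathbb T(3,3,6)$ is the hyperbolic triangle group. We will need the following lemma.

\begin{lem}\label{lem:disjoint}
The $G$-modules $H^1(A,\CC)$ and $H^1(C,\CC)$ have no common irreducible summand.
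\end{lem}
\begin{proof}
The module $H^1(A,\CC)$ is a sum of characters, each of which is trivial on $g$ or on $k$. Up to a twist, $H^0(C,K_C)=\langle\tau_0^2,\tau_0\tau_1,\tau_1^2\rangle\oplus\langle\zeta\rangle$. The first summand is irreducible. The second is the space of $1$-forms on the elliptic curve $C/T$. Both $g$ and $k$ act nontrivially and with fixed points on $C/T$, so they act nontrivially on this summand.
\end{proof}

\section{Triple covers of a product of elliptic curves}

\subsection{The branch curve}

Consider the smooth plane cubics
\[
E'\colon\ y^3=x^3-1,\qquad\qquad E\colon\ z^3=s^3-6st^2+6t^3 .
\]
Here $x,y$ are affine coordinates and $(s:t:z)$ are homogeneous coordinates. In local computations we set $s=1$. The group $\Gamma=\langle\rho,\sigma\rangle\cong\ZZ_3^2$ acts on $W=E'\times E$ by
\[
\rho\colon\ y\mapsto\omega y,\qquad\qquad\sigma\colon\ (x,z)\mapsto(\omega x,\omega z),
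\]
the other coordinates being fixed. For $j=0,1,2$ set
\[
O_j=(\omega^j,0)\in E',\qquad P_j=(1:0:\omega^j)\in E,\qquad n_j=(O_j,P_j)\in W .
\]
The points $n_j$ form a $\Gamma$-orbit. Let $\Delta\subset W$ be the zero divisor of the $\Gamma$-invariant section
\begin{equation}\label{eq:f}
f=3xz^2+6x^2tz-(2s^2+2st-8t^2)-x^3(s^2+4st-4t^2)
\end{equation}
of $\O_{E'}(3)\boxtimes\O_E(2)$.

\begin{lem}\label{lem:Delta}
\begin{enumerate}[\upshape (a)]
\item The curve $\Delta$ has an ordinary sextuple point at $n_j$, and no branch is tangent to $y=0$ or to $t=0$. It meets $\{O_j\}\times E$ only at $n_j$.
\item The curve $\Delta$ contains no point with $z=0$ and $x\in\{0,\infty\}$.
\item The curve $\Delta$ is reduced and contains no fiber of either projection of $W$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a) we may take $j=0$. The functions $y,t$ are local coordinates at $n_0$, and
\begin{align*}
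z&=1-2t^2+2t^3-4t^4+8t^5+O(t^6),\\
z^2&=1-4t^2+4t^3-4t^4+8t^5-\tfrac{44}3t^6+O(t^7).
\end{align*}
Substituting in \eqref{eq:f}, we obtain
\[
f=\bigl(4t^6+O(t^7)\bigr)+(x-1)\bigl(-12t^3+O(t^4)\bigr)+(x-1)^2\bigl(-3+O(t)\bigr)+O\bigl((x-1)^3\bigr).
\]
Since $x-1=\frac13y^3+O(y^6)$, the initial form of $f$ is $4t^6-4t^3y^3-\frac13y^6$. It has six distinct linear factors, none of which is $t$ or $y$. The restriction of $f$ to $\{O_0\}\times E$ has degree $6$, so it vanishes only at $P_0$.

The cubic form $s^3-6st^2+6t^3$ is irreducible over $\QQ$. So it has no common zero with either of the two quadratic forms in parentheses in \eqref{eq:f}. This proves (b).

The coefficient of $z^2$ in $f$ is $3x$, and the coefficient of $x$ is $3z^2$. Together with (b), this shows that $\Delta$ contains no fiber. Hence every component of $\Delta$ meets $\{O_0\}\times E$, and therefore passes through $n_0$. Since $\Delta$ is reduced at $n_0$, it is reduced.
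\end{proof}

Let $\varepsilon\colon\tW\to W$ be the blowup of $n_0,n_1,n_2$, with exceptional curves $e_j$, and set $e=e_0+e_1+e_2$. Let $\tD$ be the strict transform of $\Delta$. Denote by $a$ and $b$ the pullbacks to $\tW$ of the classes of $E'\times\{\mathrm{pt}\}$ and $\{\mathrm{pt}\}\times E$.

Fix a root $\lambda$ of $\lambda^3-6\lambda+6$. The point $Q=Q_\lambda=(\lambda:1:0)$ is a flex of $E$, with tangent line $\ell=s-\lambda t$. Set
\[
M_0=\O_{E'}(1)\boxtimes\O_E(2Q),\qquad M=\varepsilon^*M_0-2e\sim2a+3b-2e .
\]
Then $\tD\equiv3M$, $M^2=0$ and $K_{\tW}M=6$. Let $\psi\colon V=V_\lambda\to\tW$ be the corresponding cyclic triple cover. It is a normal Gorenstein surface, and its function field is given by
\[
w^3=f/\ell^2 .
\]
We lift the action of $\Gamma$ to $V$ by $\rho\colon w\mapsto\omega w$ and $\sigma\colon w\mapsto\omega^2w$, and we define $S_\lambda=V/\Gamma$.

\subsection{The surfaces $S_\lambda$}

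\begin{lem}\label{lem:free}
The group $\Gamma$ acts freely on $V$.
\end{lem}
\begin{proof}
The element $\sigma\rho^2$ acts freely on $E'$. The fixed points of $\rho$, $\sigma$ and $\sigma\rho$ on $\tW$ are listed below. By Lemma~\ref{lem:Delta} they are not on $\tD$. In each case we give a function on $V$ whose cube is a unit at the fixed point, and the factor by which the element multiplies this function.
\[
\begin{array}{c|l|c|c}
\text{element}&\text{fixed points}&\text{function}&\text{factor}\\\hline
\rho&\text{strict transform of }\{y=0\}&w,\ wz^2\text{ or }w/t^2&\omega\\
\rho&\text{direction }t=0\text{ on }e_j&w/y^2&\omega^2\\
\sigma&x=0,\ z=0,\ \ell\ne0&w&\omega^2\\
\sigma&x=0,\ z=0,\ \ell=0&wz^2&\omega\\
\sigma\rho&x=\infty,\ z=0,\ \ell\neq0&w/x&\omega^2\\
\sigma\rho&x=\infty,\ z=0,\ \ell=0&wz^2/x&\omega
\end{array}
\]
No factor equals $1$, so no point of $V$ is fixed.
\end{proof}

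\begin{lem}\label{lem:vanishing}
We have $H^1(\tW,-M)=H^1(\tW,-2M)=0$. Hence $H^1(V,\O_V)=H^1(W,\O_W)$.
\end{lem}
\begin{proof}
Let $\mathfrak m$ be the ideal sheaf of $\{n_0,n_1,n_2\}$. Since $K_{\tW}=e$ and $M_0$ is ample, Serre duality reduces the claim to the surjectivity of the evaluation maps
\[
H^0(W,M_0)\to\O_W/\mathfrak m\qquad\text{and}\qquad H^0(W,2M_0)\to\O_W/\mathfrak m^3 .
\]
We use the functions $\xi=z/\ell\in H^0(E,2Q)$ and $\eta=t/\ell\in H^0(E,3Q)$. At $P_0$ we have $\xi=1+\lambda t+O(t^2)$ and $\eta=t+O(t^2)$.

The sections $1,x,x\xi$ of $M_0$ have distinct eigenvalues for $\sigma$ and do not vanish at $n_0$. So the first map is surjective.

We have $H^0(E',\O(2))=\langle1,x,x^2\rangle\oplus y\langle1,x\rangle\oplus\langle y^2\rangle$, and $x-\omega^j$ vanishes to order three at $O_j$. So the second map is the direct sum of three maps
\begin{align*}
\langle1,x,x^2\rangle\otimes H^0(E,4Q)&\to\textstyle\bigoplus_j\O_{3P_j},\\
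\langle1,x\rangle\otimes H^0(E,4Q)&\to\textstyle\bigoplus_j\O_{2P_j},\\
H^0(E,4Q)&\to\textstyle\bigoplus_j\O_{P_j},
\end{align*}
where $x$ is replaced by $\omega^j$ in the $j$-th summand. The first and the third are surjective, because $4Q-3P_j$ and $4Q-P_0-P_1-P_2$ have positive degree. For the second, note that $\sigma$ permutes the summands of the target cyclically. So it suffices to show that each of the three $\sigma$-eigenspaces of the source maps onto $\O_{2P_0}$. These eigenspaces contain the pairs $\{1,\eta\}$, $\{x,x\eta\}$ and $\{x\xi,\xi^2\}$. Since $\lambda\ne0$, each pair maps to a basis.
\end{proof}

\begin{prop}\label{prop:Slambda}
The surface $S_\lambda$ is smooth, and it has $p_g=q=0$, $K^2=7$ and ample canonical divisor.
\end{prop}
\begin{proof}
We have $K_V=\psi^*(K_{\tW}+2M)$ and
\[
K_{\tW}+2M\sim4a+6b-3e=2\sum_j(b-e_j)+\sum_j(a-e_j)+a .
\]
This class has self-intersection $21$. Its degrees on the irreducible curves with classes $b-e_j$, $a-e_j$, $e_j$ and $a$ are $1,3,3$ and $6$. Any other irreducible curve has positive intersection with $a$, and hence with the whole class. So $K_V$ is ample and $K_V^2=63$. Moreover
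\[
\chi(\O_V)=\chi(\O_{\tW})+\chi(-M)+\chi(-2M)=0+3+6=9 .
\]
By Lemma~\ref{lem:free}, $S_\lambda$ is normal and Gorenstein, with ample canonical divisor, $K^2=7$ and $\chi(\O)=1$. By Lemma~\ref{lem:vanishing}, $H^1(S_\lambda,\O)=H^1(W,\O_W)^\Gamma=0$.

It remains to prove smoothness. Let $S'$ and $V'$ be the minimal resolutions of $S_\lambda$ and $V$. We claim that they are of general type. The surface $V'$ is a ramified, generically finite cover of the abelian surface $W$, so $\kappa(V')\ge1$. If $\kappa(V')=1$, the general fibers of its elliptic fibration map onto the translates of an elliptic curve in $W$. But a general translate meets the reduced ample curve $\Delta$ transversely, so its preimage is irreducible of genus at least $2$. This proves the claim.

It follows that $\chi(\O_{S'})\ge1=\chi(\O_{S_\lambda})$. So the singularities of $S_\lambda$ are rational, and hence they are rational double points. Thus $S'$ has $p_g=q=0$ and $K^2=7$, and its Picard number is $3$. The $\Gamma$-invariant classes $a,b,e$ give three independent classes on $S'$ which are orthogonal to every exceptional curve of $S'\to S_\lambda$. Therefore there is no exceptional curve.
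\end{proof}

In particular, $V$ and $\tD$ are smooth.

\section{Automorphisms}

In this section we complete the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:aut0}
The group $\Aut(S_0)$ has order three and is generated by the automorphism induced by $k\times\mathrm{id}_C$. The divisorial part of its fixed locus has canonical degree $2$.
\end{prop}
\begin{proof}
Let $\varphi\in\Aut(S_0)$. The group $\mathbb T(3,3,6)$ has no nontrivial abelian normal subgroup, so $\Lambda$ is characteristic in $\pi_1(S_0)$ by \eqref{eq:pi1}. The fundamental group of a curve which dominates $C/G$ has infinite image in $\mathbb T(3,3,6)$. Hence $\varphi$ preserves the fibration $S_0\to C/G$.

The local monodromies on $\Lambda$ around the two triple fibers are given by the linear parts of $g^{\pm1}$ and $h^{\pm1}$. Only the first has the eigenvalue $1$, so $\varphi$ does not exchange these fibers. Thus $\varphi$ fixes three points of $C/G$ and acts trivially on it. Since $X$ is the normalization of $S_0\times_{C/G}C$, the map $\varphi$ lifts to an automorphism of $X$ which commutes with $G$ and acts trivially on $C$. This lift acts on $\mathrm{Alb}(X)=A\times\mathrm{Jac}(C)$. By Lemma~\ref{lem:disjoint}, it induces an automorphism $\alpha$ of $A$. The map $\alpha$ commutes with $G$ and preserves each $D_\tau$.

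The linear part of $\alpha$ commutes with those of $g$ and $k$. So it is diagonal, with entries $\mu_1,\mu_2\in\oo^*$. Commutation with $k$ and $g$ gives $(\mu_i-1)/3\in p\oo$, that is, $\mu_i^3=1$. Commutation with $T$ then gives $\mu_1=1$. After composing with a power of $k$, we may therefore assume that $\alpha$ is a translation. Since it commutes with $g$ and $k$, it lies in $(p\oo)^2/\Lambda$, which is generated by $(p,0)$. Since it preserves $N$, it is trivial by Lemma~\ref{lem:bundle}. Conversely, $k\times\mathrm{id}_C$ preserves $X$, commutes with $G$ and does not belong to $G$.

The image of $(a,c)\in X$ is a fixed point if and only if there is $g'\in G$ with $g'c=c$ and $g'a=ka$. For $g'\ne k$ there are finitely many such points. For $g'=k$ we obtain the reduced fiber of multiplicity $6$. It is an \'etale quotient of degree $6$ of a smooth curve of genus $7$. So it has genus $2$, self-intersection $0$ and canonical degree $2$.
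\end{proof}

The projections of $W$ induce two fibrations
\begin{equation}\label{eq:fib}
S_\lambda\to E'/\Gamma\cong\PP^1,\qquad S_\lambda\to E/\langle\sigma\rangle\cong\PP^1 .
\end{equation}
By Lemma~\ref{lem:Delta}~(c), the fibers of $V\to E'$ and $V\to E$ are reduced. So each fibration in \eqref{eq:fib} has exactly three multiple fibers, which lie over the branch points of $E'\to E'/\Gamma$ and $E\to E/\langle\sigma\rangle$ respectively.

\begin{lem}\label{lem:fibrations}
Any isomorphism $\varphi\colon S_\lambda\to S_{\lambda'}$ respects each of the fibrations \eqref{eq:fib}.
\end{lem}
\begin{proof}
Consider the following $\Gamma$-invariant curves on $V$: the fiber over $Q\in E$, the ramification curve of $\psi$, the preimage of the strict transform of $\{y=0\}$, and the preimage of $e$. Let $F,R,Y,Z$ be their images in $S_\lambda$. The curves $Y$ and $Z$ are irreducible. The intersection numbers of $F,R,Y,Z$ are one third of those of $a$, $M$, $3b-e$, $e$. Thus
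\[
F^2=R^2=RY=0,\quad FR=FY=1,\quad Y^2=-1,\qquad ZF=0,\quad ZR=2,\quad ZY=1 .
\]
So $F,R,Y$ is a basis of $\Num(S_\lambda)$. We also have $K\sim2F+R+Y$, $KY=1$ and $KZ=3$.

Let $D=mF+m'R+m''Y$ be an integral class with $KD=2$ and $D^2=0$. The first condition gives $m''=2n$ and $m'=1-m-n$ for an integer $n$. The second becomes $m^2-mn+2n^2=m$, whose only integral solutions are $(m,n)=(1,0)$ and $(0,0)$. So $D$ is $F$ or $R$.

Therefore $\varphi$ either preserves or exchanges the classes $F$ and $R$. In the second case $\varphi(Y)\sim K-2R-F=Y+F-R$, so $\varphi(Y)Z=-1$. This forces $\varphi(Y)=Z$, which contradicts $KY\ne KZ$. So $\varphi$ preserves $F$, $R$ and $K$, and hence all numerical classes. The fibers in \eqref{eq:fib} are numerically proportional to $Y+Z$ and $F$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:autlambda}
If $S_\lambda\cong S_{\lambda'}$, then $\lambda=\lambda'$. The group $\Aut(S_\lambda)$ has order three and is induced by the deck group of $\psi$.
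\end{prop}
\begin{proof}
By Lemma~\ref{lem:fibrations}, an isomorphism $\varphi$ induces automorphisms of the two bases in \eqref{eq:fib}, and each of them permutes the three branch points. Such automorphisms lift to $\alpha\in\Aut(E')$ and $\beta\in\Aut(E)$. The surface $V_\lambda$ is a component of the normalization of $S_\lambda\times_{\PP^1\times\PP^1}W$, and the Galois group of $W\to\PP^1\times\PP^1$ permutes the components transitively. So we may choose $\alpha$ and $\beta$ such that $\varphi$ lifts to an isomorphism $V_\lambda\to V_{\lambda'}$ over $\alpha\times\beta$. Then $\alpha\times\beta$ permutes $n_0,n_1,n_2$, which are the images of the curves contracted by $V\to W$.

In the coordinate $s/t$ on $E/\langle\sigma\rangle$, the map induced by $\beta$ fixes $\infty$ and permutes the roots of $\lambda^3-6\lambda+6$. These roots have sum zero, so the map is multiplication by a constant $c$. Comparing coefficients gives $c^2=c^3=1$, so $c=1$. After composing with a power of $\sigma$, we may assume $\beta=\mathrm{id}$. Then $\alpha$ fixes $O_0,O_1,O_2$. These points differ by nonzero $3$-torsion, so $\alpha\in\langle\rho\rangle$. Hence we may also assume $\alpha=\mathrm{id}$.

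Now $V_\lambda$ and $V_{\lambda'}$ are isomorphic over $W$. Both defining functions vanish simply along $\Delta$, so Kummer theory shows that $(s-\lambda t)^2/(s-\lambda't)^2$ is a cube. Thus $2Q_\lambda\equiv2Q_{\lambda'}$. Since also $3Q_\lambda\equiv3Q_{\lambda'}$, we get $\lambda=\lambda'$, and the lift of $\varphi$ is a deck transformation. Conversely, the deck group commutes with $\Gamma$ and meets it trivially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Propositions~\ref{prop:S0}, \ref{prop:Slambda}, \ref{prop:aut0} and \ref{prop:autlambda}, it remains to show that $S_0\not\cong S_\lambda$. The group $\Aut(S_\lambda)$ fixes $R$ pointwise. It also fixes $Y$ pointwise, because $\rho$ acts as a nontrivial deck transformation over the strict transform of $\{y=0\}$. Since $K(R+Y)=3$, the claim follows from Proposition~\ref{prop:aut0}.
\end{proof}

\section{Deformations and the moduli space}

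We begin with a remark. Suppose that a finite group acts on an abelian surface, with characters $\chi_1,\chi_2$ on the space of vector fields. Then it acts on $H^1(\Theta)$ with the characters $\chi_i\chi_j$. For our two actions these products are all nontrivial, so
\begin{equation}\label{eq:rigidab}
H^1(A,\Theta_A)^G=0,\qquad H^1(W,\Theta_W)^\Gamma=0 .
\end{equation}

\begin{prop}\label{prop:rigid0}
We have $H^1(S_0,\Theta_{S_0})=0$.
\end{prop}
\begin{proof}
We have $H^1(S_0,\Theta_{S_0})=H^1(X,\Theta_X)^G$. By the normal bundle sequence, it suffices to show that $H^1(X,\Theta_{A\times C}|_X)$ and $H^0(X,\O_X(X))$ have no nonzero invariants.

The bundle $\Theta_{A\times C}(-X)$ is a direct sum of anti-ample line bundles. So Kodaira vanishing gives
\[
H^1(X,\Theta_{A\times C}|_X)=H^1(A,\Theta_A)\oplus\bigl(H^0(A,\Theta_A)\otimes H^1(C,\O_C)\bigr)\oplus H^1(C,\Theta_C).
\]
The first summand has no invariants by \eqref{eq:rigidab}, and the second has none by Lemma~\ref{lem:disjoint}. The third has none because $C\to C/G\cong\PP^1$ has three branch points.

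Since $H^1(A\times C,\O)^G=0$, it remains to show that the invariant part of
\[
H^0(A\times C,\O(X))=H^0(A,L)\otimes H^0(C,\theta)
\]
is spanned by the equation of $X$. Since $k$ acts trivially on $|\theta|$, the $k$-invariant part is $H^0(B,N)\otimes H^0(C,\theta)$. The equation of $X$ identifies this space with the endomorphisms of $H^0(B,N)$. By Lemma~\ref{lem:pencil}~(b), $H^0(B,N)$ is an irreducible projective representation of $H$. We conclude by Schur's lemma.
\end{proof}

\begin{prop}\label{prop:rigidlambda}
We have $H^1(S_\lambda,\Theta_{S_\lambda})=0$.
\end{prop}
\begin{proof}
We first show that the deck group of $\psi$ acts trivially on $H^1(V,\Theta_V)^\Gamma$. Let $\mathcal N$ be the cokernel of $\Theta_V\to(\varepsilon\psi)^*\Theta_W$. By Lemma~\ref{lem:vanishing} and \eqref{eq:rigidab}, $H^1(V,(\varepsilon\psi)^*\Theta_W)^\Gamma=0$. So $H^1(V,\Theta_V)^\Gamma$ is a quotient of $H^0(V,\mathcal N)^\Gamma$. Let $\widetilde R$ be the reduced ramification curve of $\psi$. Factoring the differential through $\psi^*\Theta_{\tW}$ gives an exact sequence
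\[
0\to\psi^*\O(\tD)|_{2\widetilde R}\to\mathcal N\to\textstyle\bigoplus_j\psi^*\O_{e_j}(1)\to0 .
\]
Since $Me_j=2$, we have $\psi_*\psi^*\O_{e_j}(1)=\O(1)\oplus\O(-1)\oplus\O(-3)$. So all sections of the right-hand term are deck-invariant.

The direct image of the left-hand term is $\O_{\tD}(3M)\oplus w\cdot\O_{\tD}(2M)$, and the first summand is deck-invariant. Since $H^1(\tW,-M)=0$, a $\Gamma$-invariant section of the second summand comes from a $\Gamma$-invariant expression $wr$ with $r\in H^0(W,2M_0\otimes\mathfrak m^4)$. Invariance under $\rho$ gives $r=y^2r_0$ with $r_0\in H^0(E,4Q)$. Then $r_0$ vanishes on $2(P_0+P_1+P_2)$, so $r_0=0$. This proves the assertion.

It follows that $H^1(V,\Theta_V)^\Gamma=H^1(\tW,\Theta_{\tW}(-\log\tD))^\Gamma$ (cf.~\cite[Section~4]{Pa}). This is the space of $\Gamma$-equivariant first-order deformations of the pair $(\tW,\tD)$. In such a deformation $W$ stays constant by \eqref{eq:rigidab}. The point $n_0$ moves with a $\rho$-invariant velocity $c\,\partial_t$, which determines the motion of $n_1$ and $n_2$. The line bundle $\O_W(\Delta)$ stays constant, because $H^1(W,\O_W)^\Gamma=0$. So the equation of $\Delta$ becomes $f+\epsilon\dot f$, where $\dot f$ is an invariant section of $\O_{E'}(3)\boxtimes\O_E(2)$ and
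\[
\dot f+c\,\partial_tf\in\mathfrak m^6\quad\text{at } n_0 .
\]

On $\{O_0\}\times E$ this reads $\dot f=-24ct^5+O(t^6)$. A section of $\O_E(2)\cong\O_E(6P_0)$ which vanishes to order at least $5$ at $P_0$ vanishes to order at least $6$. Hence $c=0$. After subtracting a multiple of $f$, we may assume that $\dot f$ vanishes on $\{O_0\}\times E$. By invariance, $\dot f=y^3q(s,t)$ for a quadratic form $q$. Since $\dot f\in\mathfrak m^6$, the form $q$ is divisible by $t^3$, so $q=0$. Thus the deformation is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
Assertion (a) follows from Propositions~\ref{prop:rigid0} and \ref{prop:rigidlambda} and Theorem~\ref{thm:main}.

For (c), note that $W$, $f$, the set $\{n_0,n_1,n_2\}$ and the group $\Gamma$ are defined over $\QQ$. So $\tau$ takes $S_\lambda$ to $S_{\tau(\lambda)}$. The polynomial $\lambda^3-6\lambda+6$ has exactly one real root, $-\sqrt[3]2-\sqrt[3]4$. The surfaces given by the other two roots are complex conjugate, and hence orientedly diffeomorphic. They are distinct isolated points of $\mathcal M^{\mathrm{can}}_{1,7}$, so they are not deformation equivalent.

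We prove (b) in three steps.

\emph{Step 1: the surface $S_0$ is isomorphic to its complex conjugate.} The map $(x,y)\mapsto(-\bar x,-\bar y)$ preserves $\Lambda$, $E_1$, $E_2$ and $T$, and it conjugates $g$ and $k$ to their inverses. The construction of $S_0$ depends only on these data and on the subgroups $\langle g\rangle$, $\langle k\rangle$ and $\langle h\rangle$. This gives the claim.

\emph{Step 2: a holomorphic map to $A\times C$.} Let $S'$ be a compact complex surface homotopy equivalent to $S_0$. Since $b_1(S')=0$, the surface $S'$ is K\"ahler and $b^+(S')$ is odd. So the equivalence preserves the orientation, and $K_{S'}^2=7$. Let $X'\to S'$ be the $G$-cover corresponding to $X$, so that $\pi_1(X')=\Lambda\times\pi_1(C)$.

We use the following theorem of Catanese \cite{Ca}: a surjection with finitely generated kernel from the fundamental group of a compact K\"ahler manifold onto the fundamental group of a curve of genus at least $2$ is induced by a holomorphic fibration onto a curve of that genus. It gives a fibration $X'\to C'$, which is $G$-equivariant because $\Lambda$ is normal in $\pi_1(S')$. By the rigidity of the triangle group in \eqref{eq:pi1}, the $G$-curve $C'$ is isomorphic to $C$ or to its conjugate, compatibly with the fundamental groups.

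By Lemma~\ref{lem:disjoint}, $\mathrm{Alb}(X')=A'\times\mathrm{Jac}(C')$, where $A'$ is a complex torus with lattice $\Lambda$. The actions of $G$ on $A'$ and on $A$ define the same crystallographic group $\pi_1(S_0)/\pi_1(C)$. By Bieberbach's theorem there is a $G$-equivariant real affine isomorphism $A'\to A$ which is the identity on $\Lambda$. The complex structure of $A'$ commutes with the linear parts of $g$ and $k$, so it is $\pm i$ on each coordinate line of $\CC^2$.

We obtain an equivariant map $\phi\colon X'\to A\times C$ which induces the given isomorphism of fundamental groups. Since $A\times C$ is aspherical, $\phi_*[X']=[X]$. Each of the three induced maps from $X'$ to $A/E_1$, $A/E_2$ and $C$ is holomorphic or antiholomorphic. The pullbacks of the three point classes have positive pairwise products on $X$, and hence on $X'$. So the three maps are all holomorphic or all antiholomorphic. By Step~1 we may replace $S'$ by its conjugate if necessary, and assume that $\phi$ is holomorphic.

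\emph{Step 3: the image of $\phi$.} The class $[X]$ is primitive, because $\deg\theta=3$ and $L^2=12$ is not divisible by $9$. So $\phi$ is birational onto an irreducible $G$-invariant divisor $X''\in|L'\boxtimes\theta'|$, with $L'\sim L$ and $\deg\theta'=3$. Since $X''$ is irreducible, $h^0(C,\theta')\ge2$, and therefore $\theta'\equiv\theta$. Thus $X''$ is defined by an equivariant linear embedding $\mathbf P\to|L'|$.

The element $k$ acts trivially on $\mathbf P$. So this pencil comes from an $H$-invariant pencil on $B$ in the numerical class of $N$, which is necessarily complete. By Lemma~\ref{lem:bundle}, after a translation commuting with $G$ we may assume that it is $|N|$. The equivariant identification of $\mathbf P$ with $|N|$ is unique, because $\mathfrak A_4$ has trivial centralizer in $\mathrm{PGL}_2(\CC)$. Hence $X''=X$, and $\phi$ induces a birational morphism $S'\to S_0$. Since $K_{S'}^2=K_{S_0}^2$, it is an isomorphism.
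\end{proof}

\end{document}
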